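\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nid}{\noindent}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Self-absorbing algebras and finite presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every field we construct an infinite-dimensional, finitely presented, central simple algebra that is isomorphic to its own tensor square. This is an algebraic counterpart of Elliott's isomorphism $\cO_2\otimes\cO_2\cong\cO_2$, whose analogue for the Leavitt algebra is known to be false. The Cuntz algebra $\cO_2$ and the CAR algebra both contain dense subalgebras of this kind, for which the algebraic isomorphism extends to the completions. We also prove that every nonzero finitely presented algebra is absorbed by a finitely presented self-absorbing algebra. In particular, there is a nonzero finitely presented algebra isomorphic to its own polynomial ring.
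\end{abstract}

\maketitle

Much of the classification theory of operator algebras is organized around a few algebras that are isomorphic to their own tensor squares. A basic example is the Cuntz algebra $\cO_2$, which is simple and is defined by finitely many generators and polynomial relations~\cite{cuntz}. Elliott proved that $\cO_2\otimes\cO_2\cong\cO_2$, see~\cite{rordam}, and this isomorphism underlies Kirchberg's embedding and absorption theorems~\cite{kp}. It is obtained as a limit, and it is natural to ask whether the phenomenon already occurs in pure algebra. The obvious candidate is the Leavitt algebra $L_2$, the dense subalgebra of $\cO_2$ defined by the same relations. Whether $L_2\otimes L_2\cong L_2$ was a well-known question until it was answered negatively by Ara and Corti\~nas~\cite{ac} and, independently, by Dicks and by Bell and Bergman; see~\cite{abrams} for the history. That answer leaves the general problem open: can any finitely presented simple algebra, other than the ground field, be isomorphic to its tensor square? We show here that such algebras exist over every field, and that one of them is dense in $\cO_2$.

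\section*{Overview and statement of results}

\subsection*{Simple self-absorbing algebras}
Fix a field $k$. Algebras are associative and unital, homomorphisms preserve units, and tensor products are taken over $k$. We write $M_n$ for $M_n(k)$. An algebra is \emph{central simple} if it is simple with center $k$; it need not be finite-dimensional. We say that $D$ \emph{absorbs} $B$ if $D\otimes B\cong D$, and that $D$ is \emph{self-absorbing} if it absorbs itself and $\dim D>1$. A self-absorbing algebra is necessarily infinite-dimensional.

\begin{theorem}\label{thm-simple}
Over every field there exists a finitely presented, central simple, self-absorbing algebra. It can be chosen to be stably finite and of intermediate growth.
\end{theorem}

\nid Here stably finite means that one-sided inverses of square matrices are two-sided. Intermediate growth means that, for a finite-dimensional generating subspace $E\ni 1$, the function $\dim E^m$ grows faster than every polynomial and more slowly than every exponential.

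Over the complex numbers, the construction gives an algebraic form of Elliott's isomorphism itself:

\begin{theorem}\label{thm-cstar}
Let $\fD$ be the Cuntz algebra $\cO_2$ or the CAR algebra $M_{2^\infty}$. There are a dense, finitely presented, central simple subalgebra $D\subset\fD$ and a $*$-isomorphism $\fD\otimes_{\min}\fD\to\fD$ that carries the algebraic tensor product $D\otimes D$ onto $D$.
\end{theorem}

\nid We do not claim that $D$ is closed under the adjoint.

\subsection*{Absorption of a prescribed algebra}
Kirchberg's absorption theorem states that $\cO_2\otimes_{\min}\fB\cong\cO_2$ for every simple, separable, unital, nuclear $C^*$-algebra $\fB$~\cite[Theorem 3.8]{kp}. If the absorbing algebra is allowed to vary, then in the finitely presented setting there is no restriction on what can be absorbed:

\begin{theorem}\label{thm-absorb}
Every nonzero finitely presented algebra $B$ is absorbed by a finitely presented self-absorbing algebra $D$. If $B$ is central simple, then $D$ can be chosen central simple.
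\end{theorem}

\begin{corollary}\label{cor-poly}
Over every field there is a nonzero finitely presented algebra $D$ with $D\cong D[t]$.
\end{corollary}

\subsection*{Background and synopsis}
Self-absorbing algebras that lack one of the required properties have long been known. An infinite tensor power of $M_n$ is simple and self-absorbing, but it is not finitely generated. Tyrer Jones constructed a nontrivial finitely generated group isomorphic to its direct square~\cite{jones}, and Baumslag and Miller a nontrivial finitely presented group that maps onto its direct square~\cite{bm}. Groups isomorphic to their squares have self-absorbing group algebras. However, a nontrivial group algebra is never simple, and a finitely generated one is never isomorphic to its polynomial ring (Example~\ref{eg-poly}). On the side of Leavitt algebras, the results are negative: $L_2\otimes L_2$ is not even Morita equivalent to $L_2$~\cite{ac}, and over the integers it admits no unital $*$-embedding into $L_2$~\cite{bs}. The literature known to us poses the tensor square question for Leavitt path algebras rather than in the generality above. We know of no earlier example as in Theorem~\ref{thm-simple} or Corollary~\ref{cor-poly}.

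All three theorems come from solving the equation
\[
A\cong M_n\otimes B\otimes A^{\otimes r}
\]
for a finitely presented algebra $A$. It is easy to keep the number of generators finite, because one matrix can store many generators as its entries. The difficulty is with the relations. The presentation must say that the entries satisfy all the relations of $A$, including the relations that say so. We break this regress with two devices. A single equation $yx=0$ between matrices can test any finite list of quadratic relations, and that list may contain $yx=0$ itself. The coefficients of the test form a scalar matrix, which is copied into each tensor factor by conjugating with a flip. Self-reference of this kind goes back to Kleene's recursion theorem, and our use of it is in the spirit of the fixed-point tilings of Durand, Romashchenko, and Shen~\cite{drs}. Inner flips have been a tool for self-absorption since Effros and Rosenberg~\cite{er}. Simplicity and the growth bound follow from a contraction argument of the type introduced by Grigorchuk~\cite{grig} and applied to matrix recursions for algebras by Bartholdi~\cite{bartholdi} and Nekrashevych~\cite{nek}.

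In the first section we write down the presentation, establish the displayed isomorphism, and show that $A$ is nonzero. In the second section we prove the contraction estimate, deduce simplicity, and prove the three theorems. We end with a limitation on absorption and some examples.

\section{Matrix encodings and self-similar algebras}

\subsection*{Flips}
Let $n\geq2$. Index the standard basis $\delta_j$ of $k^n$ by $j\in\ZZ/n$, and denote the matrix units by $E_{jl}$. The cyclic shift $u\colon\delta_j\mapsto\delta_{j+1}$ and the idempotent $e=E_{00}$ generate $M_n$. For an algebra $R$ we identify $M_n(R)$ with $M_n\otimes R$, and we regard $M_n$ as the subalgebra $M_n\otimes1$, whose commutant is $1\otimes R$. Recall that every algebra equipped with a homomorphism from $M_n$ has this form.

A homomorphism $\varphi\colon M_n\to R$ has an associated \emph{flip}
\[
f_\varphi=\sum_{j,l}E_{jl}\otimes\varphi(E_{lj})\in M_n(R).
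\]
It satisfies $f_\varphi^2=1$ and $f_\varphi\, c\,f_\varphi=1\otimes\varphi(c)$ for $c\in M_n$. Flips are characterized by relations whose form does not depend on $n$:

\begin{lemma}\label{lem-flip}
The map $\varphi\mapsto f_\varphi$ is a bijection from the homomorphisms $M_n\to R$ to the elements $f\in M_n(R)$ such that
\[
f^2=1,\qquad fefef=efef,\qquad [fcf,c']=0\quad\text{for }c,c'\in\{u,e\}.
\]
\end{lemma}

\begin{proof}
A flip satisfies these relations; the second says that left multiplication by $f_\varphi$ fixes $e\otimes\varphi(e)$. It also determines $\varphi$. Conversely, suppose $f$ satisfies the relations. The homomorphism $c\mapsto fcf$ has image commuting with $M_n$, so $fcf=1\otimes\varphi(c)$ for some $\varphi$. Conjugation by $f$ and conjugation by $f_\varphi$ both exchange $c$ with $1\otimes\varphi(c)$. Hence $g=ff_\varphi$ commutes with $M_n\otimes\varphi(M_n)$. Put $\pi=e\otimes\varphi(e)=efef$. Then $g\pi=f\pi=\pi$. We can write $1=\sum_t a_t\pi b_t$ with $a_t,b_t\in M_n\otimes\varphi(M_n)$, and so $g=\sum_t a_t\,g\pi\, b_t=1$.
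\end{proof}

\subsection*{Letters and relations}
Fix a nonzero algebra $B$ with a finite presentation on a generating set $\beta$. Fix also an integer $r\geq1$ and a nonzero scalar $\eps\in k$, and write $[r]=\{1,\dots,r\}$. The scalar matters only for Theorem~\ref{thm-cstar}; elsewhere one may take $\eps=1$.

We begin with a purely formal list of relations. Its letters are ten \emph{constants}
\[
\cC=\{u,\ e,\ p,\ p',\ s,\ s',\ \iota,\ \iota',\ d,\ q\},
\]
the elements of $\beta$, letters $f_1,\dots,f_r$, and three \emph{active} letters $x,y,z$. All letters other than $x,y,z$ are called \emph{static}. Let
\[
I_0=\{\varnothing\}\sqcup\beta\sqcup(\cC\times[r]),
\]
and enumerate this set as $\alpha_1,\dots,\alpha_\ell$. To its elements we attach the words
\[
w_\varnothing=1,\qquad w_b=b,\qquad w_{(c,i)}=f_icf_i .
\]
The relations are the following.
\begin{enumerate}
\item[1.] \textbf{Coefficients.} The defining relations of $B$, and $[b,u]=[b,e]=0$ for $b\in\beta$.
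\item[2.] \textbf{Flips.} The relations of Lemma~\ref{lem-flip} for each $f_i$.
\item[3.] \textbf{Supports.} $x=px$, \ $x=xe$, \ $y=yp$, \ $z=zp'$.
\item[4.] \textbf{Copying.} $z\iota=\iota'x$, \ $zs=s'z$, \ $yd=qz$.
\item[5.] \textbf{Prescribed entries.} $eu^jx=\eps\,e\,w_{\alpha_j}$ for $1\leq j\leq\ell$.
\item[6.] \textbf{Test.} $yx=0$.
\end{enumerate}

Next we make these relations quadratic without adding active letters. Every monomial above, other than $yx$, consists of a static word and at most one active letter, placed at one end. For each initial segment $w=w'\sigma$ of length at least two of one of these static words, with last letter $\sigma$, adjoin a new static letter $\langle w\rangle$ and the relation
\[
\langle w\rangle-\langle w'\rangle\sigma=0 .
\]
Here $\langle w'\rangle$ means $w'$ if $w'$ is a single letter. Then replace each static word $w$ of length at least two in relations 1--5 by $\langle w\rangle$. We obtain a finite alphabet $\Sigma$ and a finite set $\cR$ of polynomials of degree at most two in $\Sigma$, whose vanishing is equivalent to the original relations. Put $\cR^0=\cR\setminus\{yx\}$. The new letters do not count as constants.

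\subsection*{The values of the constants}
Let
\[
I=\{\varnothing\}\sqcup\beta\sqcup(\Sigma\times[r])\supset I_0,
\]
and take noncommuting variables $\xi_\alpha$, $\alpha\in I$. Consider the following finite list of polynomials:
\begin{enumerate}
\item[(a)] for each $\rho\in\cR$ and $i\in[r]$, the polynomial $\rho$ with every letter $\sigma$ replaced by $\xi_{(\sigma,i)}$;
\item[(b)] the commutators $[\xi_b,\xi_{(\sigma,i)}]$ for $b\in\beta$, and the commutators $[\xi_{(\sigma,i)},\xi_{(\sigma',i')}]$ for $i\neq i'$.
\end{enumerate}
Make each of them homogeneous of degree two by padding monomials on the left with $\xi_\varnothing$. Write the results as
\[
Q_\tau(\xi)=\sum_{\alpha,\gamma\in I}q^\tau_{\alpha\gamma}\,\xi_\alpha\xi_\gamma,\qquad \tau\in J .
\]

Now choose any $n\geq 2+2|I|+|I|^2+|J|$. Partition and label the standard basis of $k^n$ so as to obtain a decomposition
\begin{gather*}
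k^n=V_0\oplus V_1\oplus V_2\oplus V_3\oplus V_4\oplus V_5,\\
V_1=k\delta_0,\qquad V_2=k^I,\qquad V_3=k^J,\qquad V_4=k^I,\qquad V_5=k^{I\times I},
\end{gather*}
with $V_0\neq0$. We label the basis vectors of $V_2,V_3,V_4,V_5$ by $\alpha$, $\tau$, $\bar\gamma$, and $(\gamma,\alpha)$ respectively, for $\alpha,\gamma\in I$ and $\tau\in J$. We arrange that the basis vector of $V_2$ labeled $\alpha_j$ is $\delta_{-j}$, for $1\leq j\leq\ell$. We also fix a basis vector $\delta_*$ of $V_0$.

The constants are now given values in $M_n$. The matrices $u$ and $e$ are as before, and $p$ and $p'$ are the projections onto $V_2$ and $V_4$. Choose a permutation $\gamma\mapsto\gamma^+$ of $I$ with a single cycle, and set
\begin{align*}
s\,\delta_{\bar\gamma}&=\delta_{\overline{\gamma^+}}, &
\iota\,\delta_0&=\delta_{\bar\varnothing}, &
d\,\delta_{\bar\gamma}&=\delta_\gamma,\\
s'\delta_{(\gamma,\alpha)}&=\delta_{(\gamma^+,\alpha)}, &
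\iota'\delta_\alpha&=\delta_{(\varnothing,\alpha)}, &
q\,\delta_{(\gamma,\alpha)}&=\textstyle\sum_\tau q^\tau_{\alpha\gamma}\,\delta_\tau .
\end{align*}
Each of these six matrices vanishes on the remaining basis vectors.

\begin{definition}\label{def-A}
The algebra $A$ is the quotient of the free product of $M_n$ with the free algebra on $\Sigma\setminus\cC$ by the relations $\cR$, in which each constant is replaced by its value.
\end{definition}

\nid Since $M_n$ is finitely presented, so is $A$. It is generated by the letters in $\Sigma$, because $u$ and $e$ generate $M_n$.

\begin{remark}
The definition is not circular. The formal list $\cR$ was fixed before $n$ and the values of the constants were chosen. The matrix $q$ encodes $\cR$, whereas $\cR$ mentions $q$ only by name.
\end{remark}

\subsection*{The self-similarity isomorphism}
By a \emph{solution} of a set of relations in $M_n(R)$ we mean one in which the constants take their assigned values in $M_n$.

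\begin{lemma}\label{lem-sol}
Solutions of $\cR^0$ in $M_n(R)$ correspond bijectively, and naturally in $R$, to the following data: a homomorphism $\psi\colon B\to R$, homomorphisms $\varphi_1,\dots,\varphi_r\colon M_n\to R$, and arbitrary elements $\xi_\alpha\in R$ for $\alpha\in I\setminus I_0$. Put $\xi_\varnothing=1$, $\xi_b=\psi(b)$, and $\xi_{(c,i)}=\varphi_i(c)$ for $c\in\cC$. Then the corresponding solution is $b=1\otimes\psi(b)$, $f_i=f_{\varphi_i}$, and
\begin{equation}\label{eq-xyz}
\begin{gathered}
x=\eps\sum_{\alpha}E_{\alpha,0}\otimes\xi_\alpha,\qquad
z=\eps\sum_{\alpha,\gamma}E_{(\gamma,\alpha),\bar\gamma}\otimes\xi_\alpha,\\
y=\eps\sum_{\tau,\alpha,\gamma}q^\tau_{\alpha\gamma}\,E_{\tau,\gamma}\otimes\xi_\alpha .
\end{gathered}
\end{equation}
For this solution,
\begin{equation}\label{eq-test}
yx=\eps^2\sum_{\tau\in J}E_{\tau,0}\otimes Q_\tau(\xi).
\end{equation}
\end{lemma}

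\begin{proof}
The letters $\langle w\rangle$ are determined by the others, so we may work with relations 1--5. Relations 1 say that $b=1\otimes\psi(b)$ for a homomorphism $\psi$. By Lemma~\ref{lem-flip}, relations 2 say that $f_i=f_{\varphi_i}$. The equations $x=px=xe$ say that $x$ has the form in~\eqref{eq-xyz} for unique elements $\xi_\alpha\in R$, $\alpha\in I$. Since $eu^j=E_{0,\alpha_j}$, relations 5 say exactly that the $\xi_\alpha$ with $\alpha\in I_0$ have the stated values.

The equation $z=zp'$ says that only the columns $\bar\gamma$ of $z$ can be nonzero. The equation $z\iota=\iota'x$ determines the column $\bar\varnothing$, and $zs=s'z$ then determines all the others. The matrix $z$ in~\eqref{eq-xyz} satisfies these three equations, so it is their unique solution. Likewise the matrix $y$ in~\eqref{eq-xyz} is the unique solution of $y=yp$ and $yd=qz$. Formula~\eqref{eq-test} follows by multiplying out.
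\end{proof}

For an element $a$ of an algebra, we write $a^{(i)}$ for $a$ placed in the $i$-th factor of an $r$-fold tensor power.

\begin{proposition}\label{prop-iso}
There is an isomorphism
\[
\kappa\colon A\longrightarrow M_n\otimes B\otimes A^{\otimes r}
\]
that is the identity on $M_n$. It sends the letters to the solution of Lemma~\ref{lem-sol} for $R=B\otimes A^{\otimes r}$ given by $\psi(b)=b\otimes1$, $\varphi_i(c)=c^{(i)}$, and $\xi_{(\sigma,i)}=\sigma^{(i)}$.
\end{proposition}

\begin{proof}
Write $A=M_n\otimes A'$, where $A'$ is the commutant of $M_n$. For any algebra $R$, homomorphisms $A'\to R$ correspond to homomorphisms $A\to M_n(R)$ compatible with $M_n$, that is, to solutions of $\cR$ in $M_n(R)$. By Lemma~\ref{lem-sol}, these are the data $(\psi,\varphi_i,\xi_\alpha)$ for which every $Q_\tau(\xi)$ vanishes.

The vanishing of the polynomials of type (a) says that, for each $i$, the elements $\xi_{(\sigma,i)}$ satisfy $\cR$. Since $\xi_{(c,i)}=\varphi_i(c)$ for the constants, this means that $\varphi_i$ extends to a homomorphism $A\to R$ with $\sigma\mapsto\xi_{(\sigma,i)}$. The vanishing of the polynomials of type (b) says that these $r$ homomorphisms and $\psi$ have pairwise commuting images. Thus homomorphisms $A'\to R$ correspond naturally to homomorphisms $B\otimes A^{\otimes r}\to R$. By the Yoneda lemma, the homomorphism $A'\to B\otimes A^{\otimes r}$ corresponding to the identity is an isomorphism.
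\end{proof}

The zero algebra also satisfies the conclusion of Proposition~\ref{prop-iso}, so we need a representation.

\begin{proposition}\label{prop-nonzero}
The algebra $A$ is nonzero.
\end{proposition}

\begin{proof}
Define vector spaces by $W_0=k$ and $W_{t+1}=k^n\otimes B\otimes W_t^{\otimes r}$. Embed $W_0$ in $W_1$ by $1\mapsto\delta_*\otimes1$. This inductively gives embeddings $W_t\subset W_{t+1}$. The union $W$ is nonzero and satisfies $W=k^n\otimes B\otimes W^{\otimes r}$. Hence $\End(W)=M_n(R)$ with $R=\End(B\otimes W^{\otimes r})$.

Let $\psi$ be left multiplication on the factor $B$, and let $\varphi_i$ be the action of $M_n$ on the $i$-th copy of $W$. These choices assign an operator on $W$ to every static letter. Given any triple of operators $(x,y,z)$ on $W$, put $\xi_{(\sigma,i)}=\sigma^{(i)}$ for all $\sigma\in\Sigma$, and let $\Phi(x,y,z)$ be the new triple defined by~\eqref{eq-xyz}.

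Every triple in the image of $\Phi$ vanishes on $W_0$, because the column $*$ of each matrix in~\eqref{eq-xyz} is zero. If two triples agree on $W_t$, then their images under $\Phi$ agree on $W_{t+1}$. By induction, $\Phi^t(0)$ and $\Phi^{t+1}(0)$ agree on $W_t$. The iterates therefore stabilize on each vector, and their limit $(x,y,z)$ is a fixed point of $\Phi$.

By Lemma~\ref{lem-sol}, our operators satisfy $\cR^0$. So the polynomials $Q_\tau(\xi)$ of type (a) that come from $\cR^0$ vanish. Those of type (b) vanish because they involve operators on different tensor factors. If $\tau_i\in J$ is the index of the $i$-th copy of the test relation, formula~\eqref{eq-test} becomes
\begin{equation}\label{eq-rec}
yx=\eps^2\sum_{i=1}^r E_{\tau_i,0}\otimes(yx)^{(i)} .
\end{equation}
The operator $yx$ vanishes on $W_0$, and by~\eqref{eq-rec} it vanishes on $W_{t+1}$ once it vanishes on $W_t$. Thus $yx=0$, and $W$ is a nonzero $A$-module.
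\end{proof}

\section{Simplicity and absorption}

\subsection*{Contraction}
Let $S\subset A$ be the subalgebra generated by the static letters, and let $H$ be the linear span of $x,y,z$. We will use three facts:
\begin{gather}
\kappa(S)=M_n\otimes B\otimes M_n^{\otimes r},\label{eq-S}\\
\kappa(H)\subset M_n\otimes B\otimes 1+\sum_{i=1}^r M_n\otimes1\otimes(S+H)^{(i)},\label{eq-H}\\
H\cdot H=0.\label{eq-HH}
\end{gather}
The first holds because each $\kappa(f_i)$ lies in the right-hand side and $\kappa(f_icf_i)=c^{(i)}$ for $c\in M_n$. The second is read off from~\eqref{eq-xyz}. For the third, note that $x$, $y$, and $z$ occupy the blocks $V_1\to V_2$, $V_2\to V_3$, and $V_4\to V_5$. The only composable pair gives $yx$, which is zero.

Iterating $\kappa$ gives isomorphisms
\[
\kappa_t\colon A\longrightarrow T_t\otimes A^{\otimes r^t},
\]
where $T_t$ is a finite tensor power of $M_n\otimes B$. We filter $A$ by the number of active letters:
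\[
F_m=S+SHS+\dots+(SH)^mS .
\]

\begin{lemma}\label{lem-contract}
The space $\kappa_2(F_m)$ is contained in the sum of the spaces $T_2\otimes F_{m_1}\otimes\dots\otimes F_{m_{r^2}}$, taken over the tuples satisfying
\[
\max_v m_v\leq\frac{m+1}{2}\qquad\text{and}\qquad\sum_v m_v\leq\frac{rm+r^2}{r+1}.
\]
Moreover, $\kappa_2(F_1)\subset T_2\otimes(S+H)^{\otimes r^2}$.
\end{lemma}

\begin{proof}
Take a product of elements of $S$ and at most $m$ elements of $H$. Apply $\kappa$ and expand using~\eqref{eq-S} and~\eqref{eq-H}. Each resulting term has the form $t\otimes P_1\otimes\dots\otimes P_r$, where $t\in T_1$ and each $P_i$ is a product in $A$. Every original factor from $S$ contributes a factor from $M_n$ to each $P_i$. Every original factor from $H$ contributes at most one factor in total, and that factor lies in $S$ or in $H$. Suppose $P_i$ receives, in this second way, $a_i$ factors from $H$ and $b_i$ factors from $S$. Then $\sum_i(a_i+b_i)\leq m$.

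Now apply $\kappa$ to each $P_i$ and expand again. In each term, $P_i$ gives rise to $r$ products $P_v$, indexed by $v=(i,j)$. The factors of $P_i$ from $M_n$ contribute nothing to these products. Each of the $b_i$ factors from $S$ contributes one factor from $M_n$ to every $P_{(i,j)}$. Suppose the $a_i$ factors from $H$ contribute to $P_v$ exactly $m_v$ factors from $H$ and $c_v$ factors from $S$. Then $P_v\in F_{m_v}$ and
\[
\sum_j\bigl(m_{(i,j)}+c_{(i,j)}\bigr)\leq a_i .
\]
By~\eqref{eq-HH}, the term vanishes if two factors from $H$ are adjacent in some $P_v$. In a nonzero term we therefore have
\[
m_v\leq c_v+b_i+1\qquad\text{for }v=(i,j).
\]
Adding $m_v$ to both sides gives $2m_v\leq a_i+b_i+1\leq m+1$. Summing over $v$ instead, and writing $M=\sum_v m_v$, gives
\[
M\leq r\Bigl(\sum_v c_v+\sum_i b_i\Bigr)+r^2\leq r(m-M)+r^2 .
\]
These are the two required inequalities. If $m=1$, each $P_v$ has at most one factor, which proves the last assertion.
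\end{proof}

\begin{corollary}\label{cor-nucleus}
For every finite-dimensional subspace $E\subset A$ there are an integer $t$ and finite-dimensional subspaces $E_0\subset T_t$ and $E_1\subset S+H$ such that $\kappa_t(E)\subset E_0\otimes E_1^{\otimes r^t}$.
\end{corollary}

\begin{proof}
The space $E$ lies in some $F_m$, and $(m+1)/2<m$ when $m\geq2$. Repeated application of the lemma therefore carries $E$ into $T_{t'}\otimes F_1^{\otimes r^{t'}}$ for some $t'$. Its last assertion then gives the claim with $t=t'+2$.
\end{proof}

\begin{corollary}\label{cor-growth}
If $B$ is finite-dimensional, then $A$ has subexponential growth. If in addition $r=1$, then $A$ has polynomially bounded growth.
\end{corollary}

\begin{proof}
By~\eqref{eq-S}, the numbers $g(m)=\dim F_m$ are finite. They bound the growth of $A$, since $F_m$ contains every word of length at most $m$ in $\Sigma$. The function $g$ is submultiplicative, so $\lambda=\lim g(m)^{1/m}$ exists, and $\lambda\geq1$. For any $\mu>\lambda$ there is a constant $C$ with $g(m)\leq C\mu^m$ for all $m$. Lemma~\ref{lem-contract} gives
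\[
g(m)\leq \dim T_2\cdot(m+1)^{r^2}\,C^{r^2}\,\mu^{(rm+r^2)/(r+1)} .
\]
Hence $\lambda\leq\mu^{r/(r+1)}$. Letting $\mu$ decrease to $\lambda$ shows that $\lambda=1$. When $r=1$, the lemma gives $g(2m)\leq\dim T_2\cdot g(m)$, which is a polynomial bound because $g$ is nondecreasing.
\end{proof}

\subsection*{The self-similar algebra is simple}
A \emph{multiplication} of an algebra $R$ is a linear map of the form $a\mapsto\sum_j a_j\,a\,b_j$, with finitely many $a_j,b_j\in R$. Linear combinations, composites, and tensor products of multiplications are multiplications. A multiplication of a subalgebra extends to $R$ by the same formula.

Call a finite-dimensional subspace $E\subset R$ \emph{separated} if every linear map $E\to k1$ is the restriction of a multiplication. This property passes to subspaces and to tensor products. By the Jacobson density theorem, every finite-dimensional subspace of a central simple algebra is separated. The converse holds for $R\neq0$. Indeed, if the line through $a\neq0$ is separated, then $a$ generates the unit ideal. If $a$ is central and not a scalar, then no multiplication sends $1$ to $0$ and $a$ to $1$. In particular, tensor products of central simple algebras are central simple.

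\begin{proposition}\label{prop-simple}
If $B$ is central simple, then so is $A$.
\end{proposition}

\begin{proof}
The algebras $T_t$ are central simple, and so is $S$, by~\eqref{eq-S}.

(1) \emph{For every finite-dimensional $E\subset A$ there is a multiplication $\theta$ with $\theta(E)\subset k1$ and $\theta(1)=1$.} Suppose first that $E\subset S+H$. The multiplication
\[
\eta(a)=\sum_j E_{j,*}\,a\,E_{*,j}
\]
fixes $1$ and maps $S$ into $S$. It annihilates $H$, by the support relations. So $\eta(E)+k1$ is a finite-dimensional subspace of $S$. Some multiplication of $S$ maps this subspace into $k1$ and fixes $1$, and we compose it with $\eta$. For general $E$, apply Corollary~\ref{cor-nucleus} and take the tensor product of such multiplications for $E_0\subset T_t$ and for the copies of $E_1$.

(2) \emph{Every nonzero $v\in S+H$ generates the unit ideal of $A$.} This is clear if $v\in S$. Otherwise write $v=v_0+\lambda_xx+\lambda_yy+\lambda_zz$ with $v_0\in S$, and choose an active letter $h$ with $\lambda_h\neq0$.

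Some matrix entry of $\kappa(h)$ equals $\pm\eps f_1^{(1)}$. For $x$ and $z$ this is immediate from~\eqref{eq-xyz}. For $y$, take the row corresponding to the first copy of the relation $\langle f_1f_1\rangle-f_1f_1$, and the column $(f_1,1)$. The three active letters occupy disjoint blocks, so the corresponding entry of $\kappa(v)$ is
\[
v'=v_0'\pm\eps\lambda_h f_1^{(1)},\qquad v_0'\in B\otimes M_n^{\otimes r}.
\]
We have $f_1\notin M_n$, because $\kappa(f_1ef_1)=e^{(1)}$ does not lie in $M_n\otimes1\otimes1$. Hence $v'\neq0$. But $v'$ lies in the simple algebra $B\otimes S^{\otimes r}$, and $1\otimes v'$ lies in the ideal generated by $\kappa(v)$. That ideal therefore contains $1$.

(3) \emph{Every finite-dimensional $E\subset S+H$ is separated.} The linear maps $E\to k1$ that are restrictions of multiplications form a subspace $\Lambda$ of the dual of $E$. Let $0\neq v\in E$. By (2) there is a multiplication $\theta_1$ with $\theta_1(v)=1$. By (1) there is a multiplication $\theta_2$ that fixes $1$ and maps $\theta_1(E)$ into $k1$. The restriction of $\theta_2\theta_1$ to $E$ belongs to $\Lambda$ and does not vanish at $v$. So $\Lambda$ is the whole dual space.

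(4) By (3) and Corollary~\ref{cor-nucleus}, every finite-dimensional subspace of $A$ is separated. Since $A\neq0$, it is central simple.
\end{proof}

The results so far combine as follows.

\begin{theorem}\label{thm-fixed}
Let $B$ be a nonzero finitely presented algebra and let $r\geq1$. For every sufficiently large $n$ there is a nonzero finitely presented algebra $A$ with
\[
A\cong M_n\otimes B\otimes A^{\otimes r}.
\]
It is central simple if $B$ is, and it has subexponential growth if $B$ is finite-dimensional.
\end{theorem}

\nid When $r=2$, the finitely presented algebra $D=M_n\otimes B\otimes A$ is self-absorbing:
\begin{equation}\label{eq-D}
D\otimes D\cong M_n\otimes B\otimes(M_n\otimes B\otimes A\otimes A)\cong M_n\otimes B\otimes A=D .
\end{equation}

\subsection*{Proof of Theorem~\ref{thm-simple}}
Take $B=k$ and $r=2$. Then $D=M_n\otimes A$ is finitely presented, central simple, self-absorbing, and of subexponential growth. Let $E\ni1$ be a finite-dimensional generating subspace of $D$.

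An isomorphism $D\otimes D\to D$ carries $E\otimes E$ into $E^c$ for some $c\geq2$. Hence $(\dim E^m)^2\leq\dim E^{cm}$ for all $m$, and so $\dim E^{c^t}\geq2^{2^t}$. The growth is therefore faster than polynomial.

Suppose that $D$ is not stably finite. Then $D^l\cong D^l\oplus P$ for some $l$ and some nonzero projective right module $P$. The trace ideal of $P$ is nonzero, hence all of $D$, so $D$ is a direct summand of some $P^j$. Since $D^l\cong D^l\oplus P^j$, there is an injective module map $D^{l+1}\to D^l$. Its matrix has entries in some $E^{c'}$, which gives $(l+1)\dim E^m\leq l\dim E^{m+c'}$ for all $m$. This contradicts subexponential growth. \qed

\subsection*{Proof of Theorem~\ref{thm-cstar}}
Let $k=\CC$ and $r=2$. Let $(B,\fB)$ be either $(\CC,\CC)$ or $(L_2,\cO_2)$. Recall that
\[
L_2=k\langle\, a_1,a_2,b_1,b_2\mid b_ia_j=\delta_{ij},\ a_1b_1+a_2b_2=1\,\rangle
\]
is central simple, and that for $k=\CC$ it is a dense subalgebra of $\cO_2$~\cite{abrams}. Choose $n$ to be a sufficiently large power of two. In this proof, tensor products of $C^*$-algebras are minimal.

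Let $\fA$ be the infinite $C^*$-tensor product of copies of $M_n\otimes\fB$, indexed by the vertices of the rooted binary tree. There is a canonical identification
\[
\fA=M_n\otimes\fB\otimes\fA\otimes\fA .
\]
We repeat the proof of Proposition~\ref{prop-nonzero} with $\fA$ in place of $\End(W)$ and with $R=\fB\otimes\fA\otimes\fA$. The inclusion $\psi$ of $B$ and the maps $\varphi_i(c)=c^{(i)}$ assign elements of $\fA$ to the static letters, and~\eqref{eq-xyz} defines an affine map $\Phi\colon\fA^3\to\fA^3$.

The sets $I$ and $J$ do not depend on $\eps$, and the coefficients $q^\tau_{\alpha\gamma}$ are bounded for $0<\eps\leq1$. So the linear part of $\Phi$ has norm at most $C\eps$, for a constant $C$ independent of $\eps$. Choose $\eps$ with $C\eps<1$ and $2\eps^2<1$. Then $\Phi$ has a fixed point $(x,y,z)$. As before, it satisfies $\cR^0$ and equation~\eqref{eq-rec}. That equation gives $\|yx\|\leq2\eps^2\|yx\|$, so $yx=0$.

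We obtain a homomorphism $\pi\colon A\to\fA$, which is injective by Proposition~\ref{prop-simple}. It satisfies
\[
\pi=(\mathrm{id}_{M_n\otimes B}\otimes\pi\otimes\pi)\circ\kappa ,
\]
because both sides agree on the letters. Iterating this identity shows that $\pi(A)$ contains every finite algebraic tensor product of the copies of $M_n\otimes B$. Hence $\pi(A)$ is dense in $\fA$.

It follows that $D=M_n\otimes B\otimes A$ is a dense subalgebra of $\fD=M_n\otimes\fB\otimes\fA$. The rearrangement of tensor factors in~\eqref{eq-D} defines a $*$-isomorphism $\fD\otimes\fD\to\fD$. By the displayed identity for $\pi$, it restricts to the algebraic isomorphism~\eqref{eq-D}.

If $\fB=\CC$, then $\fD$ is the CAR algebra. If $\fB=\cO_2$, then $\fD$ is the tensor product of $\cO_2$ with the simple, separable, unital, nuclear $C^*$-algebra $M_n\otimes\fA$. It is therefore isomorphic to $\cO_2$, by Kirchberg's absorption theorem. \qed

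\subsection*{Proof of Theorem~\ref{thm-absorb}}
Apply Theorem~\ref{thm-fixed} with $r=1$ to both $k$ and $B$, using the same $n$. This gives nonzero finitely presented algebras with
\[
A_0\cong M_n\otimes A_0,\qquad A_1\cong M_n\otimes B\otimes A_1 .
\]
Their tensor product $B'=A_0\otimes A_1$ absorbs $B$:
\[
B'\otimes B\cong(A_0\otimes M_n)\otimes A_1\otimes B\cong A_0\otimes(M_n\otimes B\otimes A_1)\cong B' .
\]
Now apply Theorem~\ref{thm-fixed} to $B'$ with $r=2$, and let $D$ be the self-absorbing algebra in~\eqref{eq-D}. It has $B'$ as a tensor factor, so it absorbs $B$. If $B$ is central simple, then so are $A_0$, $A_1$, $B'$, and $D$. \qed

\subsection*{Limits of absorption, and examples}
Over a finite field or $\QQ$, the algebra $D$ in the first assertion of Theorem~\ref{thm-absorb} cannot be chosen independently of $B$:

\begin{proposition}
Let $k$ be a finite field or $\QQ$. No nonzero finitely presented algebra absorbs every nonzero finitely presented algebra.
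\end{proposition}

\begin{proof}
By the Novikov--Boone theorem there is a finitely presented group $G$ with unsolvable word problem. For a word $w$ in its generators, let $B_w$ be obtained from $k[G]$ by adjoining two generators $a,b$ and the relation $a(w-1)b=1$. If $w=1$ in $G$, then $B_w=0$. If $w\neq1$, then $w-1$ has infinite rank on the direct sum of countably many copies of $k[G]$. Operators $a$ and $b$ satisfying the relation then exist on that space, so $B_w\neq0$.

Suppose $D$ were an algebra as in the statement. Then $w\neq1$ would hold exactly when there is a homomorphism $B_w\to D$. The set of such words is recursively enumerable: one searches for images of the generators, together with derivations of the relations in $D$. The set of words equal to $1$ is also recursively enumerable. This would solve the word problem of $G$.
\end{proof}

Here are three instances of the construction.

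\begin{example}[Polynomial rings]\label{eg-poly}
Taking $B=k[t]$ in Theorem~\ref{thm-absorb} proves Corollary~\ref{cor-poly}. Such an algebra $D$ has no nonzero finite-dimensional representation. Indeed, the representations of $D$ of a fixed positive dimension form a scheme of finite type. If that scheme were nonempty, the isomorphisms $D\cong D[t_1,\dots,t_m]$ would force its dimension to be at least $m$ for every $m$. In particular, $D$ cannot be a group algebra.
\end{example}

\begin{example}[Leavitt and Weyl algebras]
Taking $B=L_2$ gives a finitely presented central simple algebra with
\[
D\cong D\otimes D\cong D\otimes L_2 .
\]
It contains every finite tensor power of $L_2$ as a tensor factor. In characteristic zero, the same holds with the Weyl algebra in place of $L_2$.
\end{example}

\begin{example}[Matrix rings]
Take $B=k$ and $r=1$. For every sufficiently large $n$ we obtain a finitely presented central simple algebra $A\cong M_n(A)$. By Corollary~\ref{cor-growth} it has finite Gelfand--Kirillov dimension, and the last paragraph of the proof of Theorem~\ref{thm-simple} shows that it is stably finite. By contrast, the familiar isomorphism $L_2\cong M_n(L_2)$ comes from the failure of stable finiteness, namely from $L_2\cong L_2^{\,n}$ as modules.
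\end{example}

\end{document}
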